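# When Is Local Message Passing Optimal for Two Unequal Communities?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sparse stochastic block model with two communities of proportions $p$ and $1-p$ and with side information. We ask when belief propagation, run on a bounded neighborhood, attains the misclassification error of the best global estimator. Above an absolute constant average degree we give a sharp answer: this holds for all connectivity matrices and all levels of noisy or partial labels if and only if $p(1-p)\ge 1/6$. For nearly equal sizes we remove the condition on the degree. In the assortative model with equal expected degrees, belief propagation is then optimal at every degree and signal-to-noise ratio, for arbitrary side information. The second result comes from bounding the influence of distant labels by an electrical network on the tree.

## 1 Introduction

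Cai, Liang and Rakhlin [CLR17] studied local algorithms for heterogeneous stochastic block models (SBM) with side information. They bounded the error of weighted linear message passing through the minimum energy of a flow on the local tree. This leaves two questions, even for two communities.

*Algorithm.* Can a local algorithm attain the smallest possible misclassification error exactly?

*Theory.* How much imbalance between the communities does this tolerate?

### 1.1 Problem Formulation

Let $0<p\le1/2$, $q=1-p$ and $a=\sqrt{q/p}$. Each of $n$ nodes independently receives the label $\xi_u=a$ with probability $p$, and $\xi_u=-1/a$ otherwise. Labels thus have mean $0$ and variance $1$. Given the labels, each pair $u,u'$ is joined independently with probability $\frac dn W(\xi_u,\xi_{u'})$, where
$$W(\xi,\xi')=1+b(\xi+\xi')+\theta\xi\xi'>0 .$$
Every positive symmetric $2\times2$ connectivity matrix has this form. The average degree is $d$, and the two communities have the same expected degree exactly when $b=0$. Put $\beta=d\theta^2$. For $b=0$ the Kesten–Stigum threshold is $\beta=1$. All parameters are fixed as $n\to\infty$.

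Each node also has an observation $S_u$, obtained by passing $\xi_u$ through a fixed channel with finitely many outputs. Its strength is
$$\delta=\mathbb E\big(\mathbb E[\xi_u\mid S_u]\big)^2<1 .$$
The side information is *symmetric* if the log-likelihood ratio under one label has the law of its negative under the other. Partial labels (revealed with probability $\delta$) and noisy labels (flipped with a fixed probability) are symmetric.

Let $X_o=\mathbb E[\xi_o\mid G,S]$ be the Bayes estimate at a node $o$. Let $X_o^{(t)}$ be the output of $t$ rounds of belief propagation (BP), recalled in Section 2.1. We say that **BP is optimal** if
$$\lim_{t\to\infty}\limsup_{n\to\infty}\mathbb E\big(X_o-X_o^{(t)}\big)^2=0 .$$
In that case thresholding $X_o^{(t)}$ attains the Bayes misclassification error in the limit.

### 1.2 Prior Work

Optimality of BP was predicted in [DKMZ11] and conjectured for partial labels in [KMS16]. For two equal communities it was proved at high signal-to-noise ratio in [MNS16, MX16a], and in a wider range in [ACGP21]. Yu and Polyanskiy [YP24] proved it in all cases with symmetric side information. Their channel comparison uses the symmetry between the two labels. For other block models, [CS21, GP23] treat sufficiently strong signals.

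For unequal sizes, Caltagirone, Lelarge and Miolane [CLM16] and Mossel and Xu [MX16b] reduced the limit $d\to\infty$ to a scalar Gaussian recursion. Uniqueness of its fixed point for moderately unequal sizes was checked numerically there, and is stated as a conjecture in [CLM16]. The constant $pq=1/6$ arises from expanding around the trivial fixed point [CLM16, RSZ19]. The papers [BCMR06, LN19] locate the reconstruction threshold of the asymmetric channel, for small asymmetry and for large degree respectively. They do not determine the optimal error.

We borrow several tools: the comparison of free and revealed boundaries [MNS16, KMS16], contraction of the Bhattacharyya coefficient [ACGP21], moment expansions in the style of [Sly11], and the electrical description of linear estimators [EKPS00, CLR17].

### 1.3 Our Contributions

*Sharp imbalance threshold.* For $d$ above an absolute constant, BP is optimal for every connectivity matrix when $pq\ge1/6$ (Theorem 1). This is exact optimality at finite $d$, with no excluded window around the Kesten–Stigum threshold. When $pq<1/6$, all local algorithms can fail where a global one succeeds (Theorem 2). Along the way we prove the conjecture of [CLM16] in the range $pq\ge 1/6$.

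*All degrees.* For $p$ within an absolute constant of $1/2$, $b=0$ and $\theta>0$, BP is optimal for every $d$ and every nontrivial side information (Theorem 3). To our knowledge this is the first result covering all degrees and signal strengths without label symmetry. It appears to be new even for $p=1/2$, for example when labels are revealed in one community only.

*What is not proved.* We do not obtain all degrees throughout the range $pq\ge1/6$, and we do not compute the absolute constants in Theorems 1 and 3.

### 1.4 Organization of the Paper

Section 2 reduces the problem to a linear equation for a positive measure. Section 3 treats large degrees and Section 4 treats all degrees. The proofs are in Sections 5 and 6.

## 2 Preliminaries

### 2.1 Broadcasting Trees and SBM

Put $s=a-1/a$, so that $\xi^2=1+s\xi$. The condition $pq\ge1/6$ is equivalent to $s^2\le2$. A belief about a label is determined by its mean $x\in I=[-1/a,a]$. Write
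$$P_+(x)=1+ax,\qquad P_-(x)=1-x/a,\qquad v(x)=P_+P_-=1+sx-x^2 .$$
The belief $x$ gives the two labels probabilities $pP_+(x)$ and $qP_-(x)$, and it has variance $v(x)$. Multiplying the belief $z$ by the likelihood $1+y\xi$ gives the belief
$$y*z=z+\frac{y\,v(z)}{1+yz}=z*y .$$
Direct computation shows
$$P_\pm(y*z)=\frac{P_\pm(y)P_\pm(z)}{1+yz},\qquad v(y*z)=\frac{v(y)v(z)}{(1+yz)^2}.\tag{1}$$
Also $1+yz\ge\min_\pm P_\pm(z)$, so $v(z)/(1+yz)$ is bounded on $I^2$.

BP starts from zero messages. A node that receives messages $x_j$ multiplies the prior by $\mathbb P(S_u\mid\xi)\,e^{-db\xi}\prod_jW(\xi,x_j)$ and passes on the mean of the result.

The neighborhood of $o$ converges to a two-type Poisson tree [BJR07], on which BP computes posterior means. Let $Z_t^-$ be the posterior mean of the root given the first $t$ generations and the side information at depths less than $t$. Let $Z_t^+$ be the posterior mean when the labels at depth $t$ are also revealed. By martingale convergence $Z_t^\pm\to Z^\pm$, and $Z^-$ is a conditional expectation of $Z^+$.

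**Proposition 1.** *If $Z^+=Z^-$ almost surely, then BP is optimal, and the limiting Bayes error is $\mathbb E\min\{pP_+(Z^-),\,qP_-(Z^-)\}$.*

Let $\nu$ be a finite measure with compact support in the interior of $I$. Denote by $Z(\nu)$ the posterior mean of $\xi$ given $S$ and a Poisson process of intensity $(1+y\xi)\,\nu(dy)$. Since $W(\xi,x)=(1+bx)(1+y(x)\xi)$ with
$$y(x)=\frac{b+\theta x}{1+bx},$$
the tree recursion says that $Z^\pm$ has the law of $Z(\nu^\pm)$, where
$$\int\varphi\,d\nu^\pm=d\,\mathbb E\big[(1+bZ^\pm)\,\varphi(y(Z^\pm))\big].$$

### 2.2 Poisson Observations

For a mean-zero random variable $Z$ with values in $I$, define
$$(\mathcal Q_Zg)(y)=\mathbb E\Big[\frac{v(Z)^2}{(1+yZ)^3}\,g(y*Z)\Big].$$

**Lemma 1.** *Let $F\in C^2(I)$ and $Z=Z(\nu+t\nu')$. Then $\frac{d}{dt}\mathbb EF(Z)=\int\Gamma\,d\nu'$, where*
$$\Gamma(y)=\mathbb E\big[(1+yZ)\big(F(y*Z)-F(Z)\big)-y\,v(Z)F'(Z)\big].$$
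*Moreover $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''=\mathcal Q_ZF''$. If a Gaussian observation $\sqrt\gamma\,\xi+N(0,1)$ is also available, the same formula holds, and $\partial_\gamma\mathbb EF(Z)=\frac12\mathbb E[v^2F''(Z)]$.*

We will use the two functions
$$H=\tfrac12\big(P_+^{1/2}-P_-^{1/2}\big)^2,\qquad J=\tfrac12v^{1/4}\big(P_+^{1/4}-P_-^{1/4}\big)^2 .$$
They satisfy $H\asymp x^2$ and $J\asymp x^2v^{1/4}$.

**Lemma 2.** *Let $Z=Z(\nu)$, $m=\mathbb EZ^2$, $B=\mathbb E\sqrt{v(Z)}$ and $\gamma=\int y^2d\nu$. Let $B_S$ be the value of $B$ at $\nu=0$.*

- *(a) $\dfrac m{1-m}\ge\dfrac\delta{1-\delta}+\gamma$.*
- *(b) $m\le\delta+C\gamma$ and $|m-\delta-\gamma|\le Cm\gamma$. For $j=3,4$, $\;|\mathbb EZ^j-\int y^jd\nu|\le C(\delta+m\gamma)$.*
- *(c) $B=B_S\exp(-\int H\,d\nu)\le e^{-\gamma/2}$ and $B\le\sqrt{1-m}$.*
- *(d) $\mathbb EJ(Z)\ge B\int J\,d\nu$ and $\mathbb E(H+J)(Z)\ge B^{3/4}\int(H+J)\,d\nu$.*

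### 2.3 The Gap Equation

Put $\nu_t=(1-t)\nu^-+t\nu^+$. Let $\bar Z=Z(\nu_T)$ with $T$ uniform on $[0,1]$, and write $\mathcal Q=\mathcal Q_{\bar Z}$.

**Lemma 3.** *The law of $Z(\nu_t)$ increases with $t$ in the convex order. If $Z^+\ne Z^-$, there is a probability density $w$ on $I$ such that, for every Borel function $g$ that is bounded or nonnegative,*
$$\int g\,dw=d(\theta-b^2)^2\int\frac{(\mathcal Qg)(y(x))}{(1+bx)^3}\,dw(x).\tag{2}$$

For bounded $f\ge0$ put $(\mathcal Pf)(y)=\mathbb E[(1+y\bar Z)f(y*\bar Z)]$. This is the expected value of $f$ at the posterior when the prior mean is $y$. By (1),
$$\mathcal Q(f/v^2)\le(\mathcal Pf)/v^2,\qquad \mathcal P\sqrt v=\bar B\sqrt v,\qquad\text{where }\bar B=\mathbb E\sqrt{v(\bar Z)} .\tag{3}$$
Because $y(x)$ stays away from the ends of $I$, (2) shows that $\int v^{-2}dw<\infty$. We prove Theorems 1 and 3 by showing that (2) has no solution.

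### 2.4 Notation

We write $m^\pm$, $B^\pm$, $\gamma^\pm$ for the quantities of Lemma 2 at $\nu^\pm$, and $\bar m=\mathbb E\bar Z^2$. The constants $c,C>0$, and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on a lower bound for $p$.

We use Taylor's theorem in the following form. If $\mathbb EZ=0$, $|\varphi|\le A$ on $I$, and $|\varphi''|\le A$ on $|z|\le1/(2a)$, then
$$|\mathbb E\varphi(Z)-\varphi(0)|\le CA\,\mathbb EZ^2 .\tag{4}$$

## 3 Large Degrees

### 3.1 Main Results

**Theorem 1.** *There is an absolute constant $d_0$ with the following property. Suppose that $pq\ge1/6$, that $d\ge d_0$, that the side information is symmetric, and that $\delta+b^2>0$. Then BP is optimal.*

When the expected degrees differ, no side information is needed. The next theorem shows that $1/6$ cannot be lowered.

**Theorem 2.** *Suppose $pq<1/6$. There are $d_1,\eta,c>0$, depending on $p$, such that the following holds for $d\ge d_1$, $b=0$, $\theta=\sqrt{(1-\eta)/d}$, and partial labels with any sufficiently small $\delta>0$. Every estimator based on a neighborhood of bounded radius has limiting mean squared error at least $1-2\delta/\eta$. The Bayes estimator has limiting mean squared error at most $1-c$.*

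### 3.2 The Gaussian Channel

Let $\Phi(\gamma)$ be the second moment of the posterior mean of $\xi$ given $S$ and $\sqrt\gamma\,\xi+N(0,1)$. Let $\Phi_0$ be the same function without $S$.

**Lemma 4.** *Let $pq\ge1/6$ and let $S$ be symmetric. Then $\Phi_0$ is strictly concave. For every $K$ there is $c_K>0$, depending only on $K$, such that*
$$\Phi(\gamma)-\gamma\Phi'(\gamma)\ge c_K(\delta+\gamma^3)\qquad(0\le\gamma\le K).$$

Since $\Phi_0'(0)=1$, the equation $m=\Phi_0(\beta m)$ has no positive solution for $\beta\le1$ and exactly one for $\beta>1$. This is the conjecture of [CLM16] for $pq\ge1/6$.

At $pq=1/6$ the margin $\gamma^3$ has the correct order. The proof of Theorem 1 must therefore match the sparse recursion with the Gaussian one to third order.

## 4 All Degrees

### 4.1 Main Result

**Theorem 3.** *There is an absolute constant $p_0<1/2$ with the following property. Suppose that $p_0\le p\le1/2$, $b=0$ and $0<\theta<1$. Then BP is optimal for every $d>0$ and every side information with $\delta>0$.*

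In this section $b=0$, $s\le1/10$ and $\varepsilon=1-\theta$. Define
$$r(x)=\frac{v(x)}{v(\theta x)},\qquad (L_jf)(x)=\beta\,r(x)^j\,(\mathcal Pf)(\theta x)\quad(j=1,2).$$
By (2) and (3), every bounded $f\ge0$ satisfies
$$\int f\,v^{-2}\,dw\le\int(L_2f)\,v^{-2}\,dw .\tag{5}$$

We have $v(\theta x)-v(x)=\varepsilon\big((1+\theta)x^2-sx\big)\ge\varepsilon(x^2-s^2)/2$. This difference is negative only for $0<x<s$, where $v(\theta x)\ge1$. Since $v\le2$, it follows that
$$r(x)\le1+\varepsilon\big(s^2/2-x^2/4\big).\tag{6}$$

We must show that $L_2$ contracts. We first bound the growth of $L_1$, and then show that $L_2$ is strictly smaller.

### 4.2 An Electrical Sum Rule

**Lemma 5.** *Let $\delta>0$. The functions $L_1^kv$ are concave, and*
$$L_1^kv\le A\,\beta^{(1-a^{-4})k}\,v$$
*for a constant $A$ that does not depend on $k$.*

The proof compares the posterior with linear message passing, whose precision obeys the series and parallel laws. The influence of a distant node is then bounded through the share of a unit current that reaches it, and these shares sum to at most one. For equal community sizes the exponent in the lemma is zero.

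### 4.3 The Gain from Spreading

By (6), the extra factor $r$ in $L_2$ is below one unless the belief is near the prior. Observations that are informative but not conclusive move the belief away from the prior.

**Lemma 6.** *Suppose that $\bar B\ge c'$, $\bar m\le C'\varepsilon$ and $\mathbb E[\bar Z^2v(\bar Z)]\ge c'\varepsilon$. There are $\kappa\in(0,1/4]$ and $c''>0$, depending only on $c'$ and $C'$, such that $\chi(x)=1-\kappa x^2$ satisfies*
$$L_2(\chi f)\le e^{(s^2-c'')\varepsilon}\,\chi\,L_1f$$
*for every concave $f\ge0$.*

### 4.4 Further Discussion

Both the loss in Lemma 5 and the gain in Lemma 6 turn out to scale with $\varepsilon$. This makes Theorem 3 uniform as $\theta\to1$. We expect its conclusion to hold for all $pq\ge1/6$ when the side information is symmetric. Reaching that range would require a sharper comparison than the one with linear estimators.

## 5 Technical Proofs

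### Proof of Lemma 4

Let $R^2=1/(4pq)$ and $t_0=\log(q/p)$, so that $\cosh t_0=1+s^2/2$. Then $0\le t_0\le t_*$, where $\cosh t_*=2$. Put $\sigma(h)=\operatorname{sech}(h/2)$ and $\mathcal A=\frac14-\partial_h^2$. Differentiation gives
$$\mathcal A\sigma=\tfrac12\sigma^3,\qquad k:=\mathcal A\sigma^3=\sigma^5\,(2-\cosh h).$$
So $k$ is even, positive on $|h|<t_*$, negative on $|h|>t_*$, and $k\le\sigma^3$.

**Step 1: $\int_{t_0-r}^{t_0+r}k>0$ for every $r>0$.** For $h>0$,
$$\int_0^hk=\tfrac14\int_0^h\sigma^3-(\sigma^3)'(h)>0 .$$
This settles the case $r\ge t_0$. The case $t_0+r\le t_*$ is immediate.

In the remaining case put $u_0=t_0+r-t_*\in(0,t_*)$. The interval of integration contains $[t_*-u_0,t_*+u_0]$, and $k\ge0$ on the rest of it. It therefore suffices to show $|k(t_*+u)|<k(t_*-u)$ for $0<u<t_*$. Put $z=\tanh(u/2)/\sqrt3$, so that $z<1/3$. The addition formulas give
$$\frac{|k(t_*+u)|}{k(t_*-u)}=\frac{\sinh(t_*+u/2)}{\sinh(t_*-u/2)}\cdot\frac{\sigma(t_*+u)^5}{\sigma(t_*-u)^5}=\frac{1+2z}{1-2z}\Big(\frac{1-z}{1+z}\Big)^5 .$$
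This is less than $1$ because $\operatorname{artanh}2z\le\frac{2z}{1-4z^2}<5z<5\operatorname{artanh}z$.

Call a function *unimodal* if it is even, nonnegative, integrable and nonincreasing on $[0,\infty)$. Such a function is a mixture of indicators of centered intervals. Hence $\int k(h-t_0)\varphi(h)\,dh>0$ for every nonzero unimodal $\varphi$. The convolution of two unimodal functions is unimodal.

**Step 2: a representation of $\Phi$.** For an observation with conditional laws $\mathbb P_\pm$, let $\rho$ be the image of the measure $\sqrt{d\mathbb P_+\,d\mathbb P_-}$ under the log-likelihood ratio $h$. The posterior log-odds are $h-t_0$, so the expected posterior variance is $R\int\sigma(h-t_0)\,\rho(dh)$. Combining conditionally independent observations convolves their measures $\rho$.

For the Gaussian observation, $\rho_\gamma=e^{-R^2\gamma/2}N(0,4R^2\gamma)$. It satisfies $\partial_\gamma\rho_\gamma=-2R^2\mathcal A\rho_\gamma$. Therefore
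$$-\Phi_0''(\gamma)=2R^5\int k(h-t_0)\,\rho_\gamma(dh),\tag{7}$$
which is positive for $\gamma>0$ by Step 1.

The right side of (7) is smooth on $[0,t_*]\times[0,\infty)$ as a function of $(t_0,\gamma)$. At $\gamma=0$ it equals $2-s^2$, so it vanishes only at $(t_*,0)$. There its $\gamma$-derivative is $4R^7k''(t_*)=18$. By compactness, $-\Phi_0''(\gamma)\ge c_K\gamma$ on $[0,K]$. Consequently
$$\Phi_0-\gamma\Phi_0'=-\int_0^\gamma u\,\Phi_0''(u)\,du\ge c_K\gamma^3/3 .$$

**Step 3: side information.** Let $U=e^{-|h|/2}-\rho_S*e^{-|h|/2}$. Then $\mathcal AU$ is the unit mass at $0$ minus $\rho_S$. For $h>0$,
$$U(h)=\sum_{\omega}\big(e^{-h/2}\,\mathbb P_+(S=\omega)-e^{h/2}\,\mathbb P_-(S=\omega)\big)_+ .$$
Since $S$ is symmetric, $U$ is even, and hence unimodal. The difference $\Delta=\Phi-\Phi_0$ satisfies
$$\Delta=\tfrac R2\int\sigma^3(h-t_0)\,(U*\rho_\gamma)\,dh,\qquad \Delta'=-R^3\int k(h-t_0)\,(U*\rho_\gamma)\,dh .$$
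Thus $-2R^2\Delta\le\Delta'\le0$. As $\Delta(0)=\delta$ and $2R^2\le3$, we get $\Delta-\gamma\Delta'\ge\delta e^{-3\gamma}$. Adding this to Step 2 proves the lemma. ∎

### Proof of Theorem 1

All constants here are absolute. Suppose $Z^+\ne Z^-$. Put
$$\gamma_0=db^2,\qquad \delta_*=\delta+\gamma_0>0,\qquad \tau=d^{-1/2}.$$

**Step 1: the parameters are bounded.** Since $W\ge0$ has mean one, $|b|,|\theta|\le C$. Hence $\gamma^-\ge c(\gamma_0+\beta m^-)$. By Lemma 2(a), $m^->0$ and $\beta(1-m^-)\le C$. So $\gamma^-\ge c(\beta+\gamma_0)-C$.

Take $g=v^{-3/2}$ in (2) and use (3). This gives
$$1\le\bar B\,\Lambda,\qquad \Lambda=d(\theta-b^2)^2\sup_x\Big(\frac{v(x)}{W(a,x)\,W(-1/a,x)}\Big)^{3/2}.$$

If $|b|+|\theta|$ is below a small constant, then $W\ge1/2$ and $\Lambda\lesssim d(\theta-b^2)^2\lesssim\beta+\gamma_0$.

In general, expand $W(\xi,x)=pP_+(x)W(\xi,a)+qP_-(x)W(\xi,-1/a)$. Keeping the cross terms in the product gives
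$$W(a,x)\,W(-1/a,x)\ge pq\,|\det W|\,v(x)=|\theta-b^2|\,v(x).$$
So $\Lambda\lesssim d$, which is again $\lesssim\beta+\gamma_0$ when $|b|+|\theta|$ is not small.

Since $\bar B\le e^{-\gamma^-/2}$, we conclude that $\beta+\gamma_0\le C$. Hence $|b|,|\theta|\lesssim\tau$, and $y(x)=O(\tau)$. For large $d$, the bound $1\lesssim d(\theta-b^2)^2$ then gives $\beta\ge c$. By Lemma 2(a) and the convex order,
$$\delta_*\lesssim m^-\le\bar m\le m^+,\qquad \gamma^\pm\lesssim m^\pm .$$
We will often use
$$|b|\,u=\tau\sqrt{\gamma_0}\,u\le\tau(\delta_*+u^2)\qquad(u\ge0).\tag{8}$$

**Step 2: moments at a fixed point.** Drop the superscript $\pm$. Put $m_j=\mathbb EZ^j$ and $\omega=|\int y^3d\nu|+\int y^4d\nu$. We have
$$\int y^jd\nu=d\,\mathbb E\big[(b+\theta Z)^j(1+bZ)^{1-j}\big].$$
Expanding for $j=3,4$, and using Lemma 2(b), gives
$$\omega\lesssim\tau(\gamma_0+|m_3|+m_4)+|b|m,\qquad |m_3|+m_4\lesssim\delta+m^2+\omega .$$
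For small $\tau$, these bounds and (8) imply
$$\omega\lesssim\tau(\delta_*+m^2),\qquad |m_3|+m_4\lesssim\delta_*+m^2 .\tag{9}$$
For $j=2$ the expansion is $\gamma=\gamma_0+\beta m-2\gamma_0\theta m-b\beta m_3+O(b^2)$. By (9), and by (8) with $u=m^2$,
$$\gamma=\gamma_0+\beta m+O\big(\tau(\delta_*+m^3)\big).\tag{10}$$

**Step 3: Gaussian replacement.** For $u\in[0,1]$, let $Z_u$ be the posterior mean given $S$, a Poisson observation with measure $u\nu$, and a Gaussian observation of strength $(1-u)\gamma$. Then $\mathbb EZ_u^2\lesssim\delta+\gamma\lesssim m$. By Lemma 1,
$$\frac d{du}\mathbb EF(Z_u)=\int\Big(\Gamma(y)-\tfrac12y^2\,\mathbb E[v^2F''(Z_u)]\Big)\,d\nu .$$

For $F=v^2$, the integrand is a bounded constant times $y^3$, plus $O(y^4)$. So the derivative is $O(\omega)$.

For $F=x^2$, the integrand equals
$$-y^3\,\mathbb E[Z_uv(Z_u)^2]+y^4\,\mathbb E\frac{Z_u^2\,v(Z_u)^2}{1+yZ_u}.$$
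By (4), the derivative is $O(m\omega)$.

Put $\Psi(m)=\Phi(\gamma_0+\beta m)$. By Lemma 1, $\Phi'$ is the expectation of $v^2$ in the Gaussian model, and $\Phi'$ and $\Phi''$ are bounded. The case $F=x^2$, with (9) and (10), gives
$$m^-=\Psi(m^-)+O\big(\tau(\delta_*+(m^-)^3)\big).\tag{11}$$
Now apply the case $F=v^2$ to $\nu_t$. With $m_t=(1-t)m^-+tm^+$ and $\mathcal E=\tau(\delta_*+(m^+)^2)$, we obtain
$$\beta\,\mathbb E\,v(\bar Z)^2=\int_0^1\Psi'(m_t)\,dt+O(\mathcal E).\tag{12}$$

**Step 4: the gap equation.** Let $w_j=\int x^jdw$. By (4), $\mathcal Qg=g+O(m^+)$ on the range of $y(x)$, for $g=x$ and for $g=x^2$. So (2) gives
$$|w_1|\lesssim|b|+\tau|w_1|+m^+,\qquad w_2\lesssim b^2+\tau^2w_2+m^+ .$$
For small $\tau$ it follows that
$$|w_1|\lesssim|b|+m^+,\qquad \Big|\int y\,dw\Big|+\int y^2dw\lesssim|b|+\tau m^+ .$$

Now take $g=1$ in (2). We have the expansions
$$\mathcal Q1(y)=\mathbb Ev(\bar Z)^2-3y\,\mathbb E[\bar Zv(\bar Z)^2]+O(y^2m^+),$$
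$$(1+bx)^{-3}=1-3bx+O(b^2),\qquad d(\theta-b^2)^2=\beta+O(\tau\gamma_0),$$
and $\mathbb E[\bar Zv(\bar Z)^2]=O(m^+)$ by (4). By (8), all correction terms contribute $O(\mathcal E)$. Together with (12),
$$1=\int_0^1\Psi'(m_t)\,dt+O(\mathcal E).\tag{13}$$

**Step 5: contradiction.** For $m\in[0,1]$ and $\gamma=\gamma_0+\beta m$, put
$$D(m):=\Psi(m)-m\Psi'(m)=\Phi(\gamma)-\gamma\Phi'(\gamma)+\gamma_0\Phi'(\gamma).$$
We have $(1-\Phi)^2\le\Phi'\le C(1-\Phi)$. So $\Phi'(\gamma)\ge c$ if $\delta\le1/2$, while $\delta\ge c\delta_*$ if $\delta>1/2$. In both cases Lemma 4 gives $D(m)\ge c(\delta_*+m^3)$.

Since $(\Psi/m)'=-D/m^2$, for $m\ge m^-$ we have
$$\Psi'(m)=\frac{\Psi(m^-)}{m^-}-\int_{m^-}^m\frac{D(u)}{u^2}\,du-\frac{D(m)}m\le\frac{\Psi(m^-)}{m^-}-c\Big(\frac{\delta_*}{m^-}+m^2\Big).$$
Insert this in (13), and use (11) and $\int_0^1m_t^2\,dt\ge(m^+)^2/3$. The result is
$$1\le1-(c-C\tau)\Big(\frac{\delta_*}{m^-}+(m^+)^2\Big),$$
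which is false for small $\tau$. Hence $Z^+=Z^-$, and Proposition 1 applies. ∎

### Proof of Lemma 5

**Concavity.** For $z$ in the interior of $I$, the function $g_z(x)=v(x)/(1+zx)$ has second derivative $-2v(z)/(1+zx)^3<0$. By (1),
$$(\mathcal Pg_z)(y)=\mathbb E\Big[\frac{v(\bar Z)}{1+z\bar Z}\,g_{z*\bar Z}(y)\Big],\qquad r(x)\,g_z(\theta x)=g_{\theta z}(x).$$
Since $v=g_0$, each $L_1^kv$ is a positive mixture of such functions.

**Conductances.** Put
$$\lambda=a^{-2},\qquad \varrho=1-\theta^2,\qquad \phi(D)=\frac{\theta^2D}{1+\varrho D}.$$
Note that $\phi\le\theta^2/\varrho$ and $\phi(\lambda D)\ge\lambda\phi(D)$. We also have $v(\theta x)=\theta^2v(x)+\ell(x)$, where $\ell$ is affine with endpoint values $(1-\theta)(1+\theta a^{\pm2})$. So $\lambda\varrho\le\ell\le\varrho/\lambda$. The conditional variance of a child's label given the parent's label $\xi$ is $\ell(\xi)$.

Since $b=0$, the tree is independent of the labels. On a tree cut at finite depth, define conductances recursively by
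$$\mathsf C=c_S+\sum_{\text{children }j}\phi(\mathsf C_j),\qquad c_S=\delta^2/a^2 .\tag{14}$$
We claim that, given the tree, the side information yields an unbiased estimate of the root label with variance at most $1/(\lambda\mathsf C)$ under either label. This follows by induction:

- The statistic $\mathbb E[\xi\mid S]/\delta$ is unbiased, with variance at most $1/c_S$.
- Dividing a child's estimate by $\theta$ gives an unbiased estimate for the parent. Its variance is at most $(1/\mathsf C_j+\varrho)/(\lambda\theta^2)=1/(\lambda\phi(\mathsf C_j))$.
- These estimates are conditionally independent, and we average them with weights proportional to $c_S$ and $\phi(\mathsf C_j)$.

As the depth grows, $\mathsf C$ increases to a finite solution of (14), again denoted by $\mathsf C$.

**One step of $L_1$.** For $D\ge0$ let $f_D=v/(1+Dv)$. It is a concave increasing function of $v$, hence concave in $x$. Under the prior mean $y$, an affine function of the estimate above has mean squared error at most $v(y)/(1+\lambda\mathsf C\,v(y))$. This bounds the expected posterior variance. By Jensen's inequality, and because $\bar Z$ dominates every $Z_t^-$ in the convex order,
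$$\mathcal Pf_D\le\mathbb E\,f_{D+\lambda\mathsf C}.$$
Next,
$$1+Dv(\theta x)\ge1+D\big(\theta^2v(x)+\lambda\varrho\big)\ge(1+\lambda\varrho D)\big(1+\phi(D)v(x)\big).$$
Hence $r(x)f_D(\theta x)\le f_{\phi(D)}(x)/(1+\lambda\varrho D)$. Combining the two bounds with $1+\lambda^2u\ge(1+u)^{\lambda^2}$ gives
$$L_1f_{\lambda D}\le\beta\,\mathbb E\Big[\big(1+\varrho(D+\mathsf C)\big)^{-\lambda^2}f_{\lambda\phi(D+\mathsf C)}\Big].$$

Let $\mathsf C^{(1)},\mathsf C^{(2)},\dots$ be independent copies of $\mathsf C$. Set $D_0=0$ and
$$D_i=\phi(D_{i-1}+\mathsf C^{(i)}),\qquad \Pi_k=\prod_{i=1}^k\frac1{1+\varrho(D_{i-1}+\mathsf C^{(i)})}.$$
Iterating from $f_0=v$ and applying Jensen's inequality,
$$L_1^kv\le\beta^k\,(\mathbb E\Pi_k)^{\lambda^2}\,v .\tag{15}$$

**The sum rule.** Let $\psi(D)=\mathbb E[\mathsf C/(1+D+\mathsf C)]$. Apply the Mecke formula to the Poisson sum in (14), and discard $c_S$ from the numerator. With $\mathsf C'$ an independent copy of $\mathsf C$ and $E=D+\mathsf C$,
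$$\psi(D)\ge d\,\mathbb E\,\frac{\phi(\mathsf C')}{1+E+\phi(\mathsf C')}=\beta\,\mathbb E\Big[\frac1{1+\varrho E}\cdot\frac{\mathsf C'}{1+\phi(E)+\mathsf C'}\Big]=\beta\,\mathbb E\,\frac{\psi(\phi(E))}{1+\varrho E}.$$
The middle equality uses $\theta^2+\varrho=1$. Iterating gives
$$1\ge\psi(0)\ge\beta^k\,\mathbb E\Pi_k\cdot\psi(\theta^2/\varrho),$$
and the last factor is positive because $\delta>0$. Substituting in (15) finishes the proof. ∎

### Proof of Lemma 6

Constants may depend on $c'$ and $C'$. We may assume $f\not\equiv0$. Fix $y=\theta x$ and put
$$z=y*\bar Z,\qquad \Omega=(1+y\bar Z)\,f(z)/f(y).$$
Since $f$ is concave and nonnegative, $f(z)/f(y)$ lies between the two ratios $P_\pm(z)/P_\pm(y)$. By (1), $\Omega$ lies between $P_+(\bar Z)$ and $P_-(\bar Z)$. So
$$|\Omega-1|\le a|\bar Z|,\qquad \Omega\ge c\,v(\bar Z).$$
In particular $\mathbb E\Omega\ge c\bar B^2\ge c$, while $\mathbb E\Omega\le1$ by Jensen's inequality.

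We have $z-y=\bar Zv(y)/(1+y\bar Z)=O(|\bar Z|)$ and $\mathbb E[(1+y\bar Z)(z-y)]=0$. Therefore $\mathbb E[\Omega(z-y)]=O(\bar m)$, and
$$\mathbb E[\Omega(z^2-y^2)]=\mathbb E[\Omega(z-y)^2]+2y\,\mathbb E[\Omega(z-y)]\ge c\,v(y)^2\,\mathbb E[\bar Z^2v(\bar Z)]-C|y|\bar m .$$
Hence $\mathbb E[\Omega z^2]/\mathbb E\Omega\ge y^2+\varepsilon(c_1-C|y|)$ for some $c_1>0$.

For $\kappa\le1/4$ we have $1/2\le\chi\le1$ and $1-\kappa y^2\le\chi(x)+2\kappa\varepsilon x^2$. So
$$\frac{\mathcal P(\chi f)(y)}{\mathcal Pf(y)}=1-\kappa\,\frac{\mathbb E[\Omega z^2]}{\mathbb E\Omega}\le\chi(x)\big(1+\kappa\varepsilon(C_1|x|-c_1)\big).$$
Multiplying by (6) gives
$$\frac{L_2(\chi f)}{\chi\,L_1f}\le\exp\Big(\varepsilon\big(s^2-x^2/4+\kappa C_1|x|-\kappa c_1\big)\Big)\le\exp\Big(\varepsilon\big(s^2+\kappa^2C_1^2-\kappa c_1\big)\Big).$$
Choose $\kappa\le c_1/(2C_1^2)$ and $c''=\kappa c_1/2$. ∎

### Proof of Theorem 3

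Assume $s\le1/10$, so that all constants are absolute. Suppose $Z^+\ne Z^-$. Here $\gamma^\pm=\beta m^\pm$ and $m^-\ge\delta>0$.

**Step 1: a priori bounds.** Taking $f=\sqrt v$ in (5), and using (3) and (6), gives
$$1\le\beta\,\bar B\,e^{s^2\varepsilon}.\tag{16}$$
Lemma 2(a) gives
$$\beta+\frac\delta{m^-}\le\frac1{1-m^-}.\tag{17}$$
So $\gamma^-\ge\beta-1$ and $\bar B\le e^{-(\beta-1)/2}$. With (16), this shows $e^{-\varepsilon}\le\beta\le C$ and $\bar B\ge c$.

By Lemma 2(c), $B_S\ge\bar B$, so the coefficient $B$ of every $Z(\nu_t)$ is at least $c$. In particular $1-m^-\ge c$. Lemma 2(a), applied to $\nu_t$ with $t\ge1/2$, gives $\bar m\asymp m^+$.

**Step 2: $m^+\le C\varepsilon$.** Write $(H+J)(x)=x^2g(x)$. Then $g\asymp1$, and $g$ is smooth in the interior of $I$. At both ends $xg'(x)\to-\infty$, because the factor $v^{1/4}$ in $J$ has the most singular derivative. These properties are uniform in $s$. They imply:

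- (i) $g(\theta x)\ge e^{-C\varepsilon}g(x)$ on $I$.
- (ii) For every $M$ there is $v_0\in(0,1)$ such that $g(\theta x)-g(x)\ge M\varepsilon$ whenever $v(x)\le v_0$ and $\varepsilon\le v_0$.

By Lemma 2(d), for $Z=Z^\pm$,
$$\beta\,(B^\pm)^{3/4}\,\mathbb E[Z^2g(\theta Z)]\le\mathbb E[Z^2g(Z)].\tag{18}$$
With (i), this gives $\beta\le e^{C\varepsilon}(B^-)^{-3/4}\le e^{C\varepsilon}\bar B^{-3/4}$. Then (16) gives $\bar B\ge e^{-C\varepsilon}$. As $\bar B\le e^{-\bar m/2}$, we obtain $m^+\le C\varepsilon$. By (17), $\beta\le e^{C\varepsilon}$.

**Step 3: $m^+\ge\eta_0\varepsilon$ for an absolute $\eta_0>0$.** Suppose instead that $m^+<\eta_0\varepsilon$, with $\eta_0$ small. By (17), $\beta\le1+2\eta_0\varepsilon$, so $1-\beta\theta\ge\varepsilon/2$. Lemma 2(b) gives
$$(1-\beta\theta^2)\,\mathbb E(Z^+)^4\lesssim\delta+(m^+)^2 .$$
So $\mathbb E\bar Z^4\le\mathbb E(Z^+)^4\lesssim\eta_0(\delta/m^-+\bar m)$. By Cauchy–Schwarz, $\mathbb E|\bar Z|^3\lesssim\sqrt{\eta_0}\,(\delta/m^-+\bar m)$. Therefore
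$$\mathcal Q1(0)=\mathbb Ev(\bar Z)^2\le1-(2-s^2)\bar m+C\sqrt{\eta_0}\,(\delta/m^-+\bar m).\tag{19}$$

Next we show that $w$ is concentrated near $0$. Let $g_2=(1+2sx)/v^2$. It is a convex combination of $P_+^{-1}P_-^{-2}$ and $P_+^{-2}P_-^{-1}$, so it is convex. Also
$$g_2-1=\frac{x^2\big(2-(s-x)^2\big)}{v^2}\ge\frac{x^2}{2v^2}.$$
Since $\mathcal P$ fixes affine functions, (3) gives $\mathcal Qg_2\le g_2$. Put $e_w=\int(g_2-1)\,dw$. By (2) and convexity, $1+e_w\le\beta(1+\theta e_w)$. Hence $e_w\le4\eta_0$.

By (1), $v(z)^2(1+yz)^{-3}\le C/v(y)^2$. Applying (4) to $z\mapsto v(z)^2\big((1+yz)^{-3}-1\big)$ gives
$$\mathcal Q1(y)-\mathcal Q1(0)\le C\bar m\,\frac{|y|}{v(y)^2}\le C\bar m\,\big(|y|+g_2(y)-1\big).$$
At $y=\theta x$, the integral of the right side against $w$ is at most $C\sqrt{\eta_0}\,\bar m$.

Now take $g=1$ in (2), and use (17) and (19). For small $\eta_0$,
$$1\le\Big(1+\tfrac54m^--\frac\delta{m^-}\Big)\Big(1-\tfrac32\bar m+\frac\delta{2m^-}\Big)<1,$$
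because $\bar m\ge m^-$. This contradiction fixes $\eta_0$.

**Step 4: $\mathbb E[\bar Z^2v(\bar Z)]\ge c\varepsilon$.** We have $B^+=1-\mathbb EH(Z^+)\ge1-C\varepsilon$, as well as $B^+\ge c$ and $\beta\ge e^{-\varepsilon}$. So (18) gives
$$\mathbb E\big[(Z^+)^2\big(g(\theta Z^+)-g(Z^+)\big)\big]\le C\varepsilon\,m^+ .$$
Take $M$ to be a large absolute constant in (ii).

If $\varepsilon\le v_0$, then (i) and (ii) show that the event $v(Z^+)>v_0$ contributes at least half of $\mathbb E(Z^+)^2$. On this event $v(\theta Z^+)>v_0$, by concavity of $v$. If $\varepsilon>v_0$, then $v(\theta x)\ge\varepsilon>v_0$ for all $x$. In both cases $\int J\,d\nu^+\ge c\,m^+$.

Lemma 2(d), applied to each $\nu_t$, now gives $\mathbb EJ(\bar Z)\ge c\,m^+$. Recall that $J\asymp x^2v^{1/4}$. Jensen's inequality under the law of $\bar Z$ weighted by $x^2$ gives $\mathbb E[\bar Z^2v(\bar Z)]\ge c\,m^+\ge c\varepsilon$.

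**Step 5: conclusion.** Lemma 6 applies with absolute constants. Apply it successively to the concave functions $L_1^jv$, and then use Lemma 5. Since $\beta\le e^{C\varepsilon}$ and $1-a^{-4}\le Cs$,
$$L_2^k(\chi v)\le A\,e^{(s^2+Cs-c'')\varepsilon k}\,\chi v .$$
If $s$ is below an absolute constant, the coefficient tends to zero as $k\to\infty$. Iterating (5) then gives $\int\chi v^{-1}dw=0$, which is impossible. Hence $Z^+=Z^-$, and Proposition 1 applies. ∎

## 6 Additional Proofs

### Proof of Proposition 1

Fix $t$, and let $V$ be the set of nodes at distance less than $t$ from $o$. With probability tending to one, the ball of radius $t$ is a tree with at most $\log n$ nodes, and $|\sum_u\xi_u|\le n^{2/3}$.

Reveal all labels outside $V$. The posterior on $V$ is then proportional to a product of priors, side-information likelihoods, edge factors $W$, and non-edge factors. Uniformly in the labels on $V$, the non-edge factors multiply to $(1+o(1))\prod_{u\in V}e^{-d(1+b\xi_u)}$. This is the posterior on the tree with revealed boundary, up to a factor $1+o(1)$.

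Local convergence therefore gives $\limsup_n\mathbb EX_o^2\le\mathbb E(Z_t^+)^2$. It also gives $\mathbb E(\xi_o-X_o^{(t)})^2\to1-\mathbb E(Z_t^-)^2$. By orthogonality,
$$\limsup_n\,\mathbb E\big(X_o-X_o^{(t)}\big)^2\le\mathbb E(Z_t^+)^2-\mathbb E(Z_t^-)^2 .$$
The right side tends to zero if $Z^+=Z^-$. The Bayes error is the expectation of a Lipschitz function of $X_o$, which gives the stated formula. ∎

### Proof of Lemma 1

Add an independent Poisson observation with measure $h\nu'$, where $h\downarrow0$. Given $Z$, it has a single point in $dy$ with probability $h(1+yZ)\nu'(dy)+o(h)$, and then the belief moves to $y*Z+O(h)$. If it has no points, the likelihood is proportional to $\exp(-h\xi\int y\,d\nu')$, and the belief moves by $-h\,v(Z)\int y\,d\nu'+o(h)$. This gives the formula for the derivative.

The formula for $\Gamma''$ follows from $\partial_y(y*z)=v(z)/(1+yz)^2$. The Gaussian statement is Itô's formula for the filter, which has diffusion coefficient $v(Z)$. ∎

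### Proof of Lemma 2

(a) Put $u=\delta/(1-\delta)+\gamma$. Consider the statistic
$$\frac{\mathbb E[\xi\mid S]}{1-\delta}+\sum_iy_i-\int y\,d\nu,$$
where the sum runs over the Poisson points. It has conditional mean $u\xi$ and average conditional variance $u$. A multiple of it has mean squared error $1/(1+u)$, so $1-m\le1/(1+u)$.

(b) For $F=x^j$, the expression inside the expectation defining $\Gamma(y)$ equals
$$y^2\,\frac{v(z)^2}{1+yz}\,F[z,z,y*z],$$
where the last factor is a divided difference. The coefficient of $y^2$ is bounded on $I^2$, is smooth for $|z|\le1/(2a)$, and equals $y^{j-2}$ at $z=0$. So $|\Gamma(y)|\le Cy^2$, and by (4), $\Gamma(y)=y^j+O(y^2\,\mathbb EZ^2)$. Integrate Lemma 1 along $t\nu$ for $0\le t\le1$.

(c) Let $M_\alpha=\mathbb E[P_+^\alpha P_-^{1-\alpha}(Z)]$ be the Hellinger transform, so that $B=M_{1/2}$. It is multiplicative over conditionally independent observations. The Poisson part contributes $\exp(-\int H_\alpha\,d\nu)$, where
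$$H_\alpha=\alpha P_++(1-\alpha)P_--P_+^\alpha P_-^{1-\alpha}\ge0 .$$
We have $H_{1/2}=H$. Also $H\ge x^2/2$, because $(P_+-P_-)^2=x^2/(pq)$ and $(\sqrt{P_+}+\sqrt{P_-})^2\le1/(pq)$. The bound $B^2\le\mathbb Ev(Z)=1-m$ is Cauchy–Schwarz.

(d) We have $J=H-(H_{1/4}+H_{3/4})/2\le H$. By Cauchy–Schwarz, $M_{1/4}M_{3/4}\ge M_{1/2}^2$ for $S$ alone. Hence
$$\mathbb EJ(Z)=\frac{M_{1/4}+M_{3/4}}2-B\ge\sqrt{M_{1/4}M_{3/4}}-B\ge B\big(e^{\int Jd\nu}-1\big)\ge B\int J\,d\nu .$$
Moreover,
$$\mathbb EH(Z)=1-B\ge\sqrt B\,\log(1/B)\ge\sqrt B\int H\,d\nu .$$
Add the two bounds. Since $\int J\,d\nu\le\int H\,d\nu$, the weighted arithmetic–geometric mean inequality gives the factor $B^{3/4}$. ∎

### Proof of Lemma 3

Let $w(x)=\mathbb E(Z^+-x)_+-\mathbb E(Z^--x)_+$. This is nonnegative, and it is nonzero if $Z^+\ne Z^-$. Since the two means agree,
$$\mathbb EF(Z^+)-\mathbb EF(Z^-)=\int F''\,dw\qquad(F\in C^2).$$
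By Lemma 1,
$$\frac d{dt}\mathbb EF(Z(\nu_t))=\int\Gamma\,d(\nu^+-\nu^-)=d\int\big[(1+bx)\,\Gamma(y(x))\big]''\,dw .$$
The second derivative in the integrand is $(\theta-b^2)^2(1+bx)^{-3}\,\Gamma''(y(x))$. It is nonnegative when $F$ is convex, which proves the monotonicity.

Integrating over $t$ gives (2) for continuous $g=F''$. Both sides are integrals of $g$ against finite measures, so (2) extends to Borel $g$. Finally, normalize $w$. ∎

### Proof of Theorem 2

Constants depend on $p$. Take $b=0$ and $1/2\le\beta\le1$.

**Local estimators.** Put $m_t=\mathbb E(Z_t^-)^2$. For $\beta=1-\eta$, Lemma 2(b) gives
$$m_{t+1}\le\delta+(1-\eta)m_t+C(\delta+m_t)m_t .$$
For small $\delta$, induction gives $m_t\le2\delta/\eta$ for all $t$. Local convergence proves the first assertion.

**A fraction $O(\eta^2)$ of labels suffices for BP.** The derivation of (11) used only the bounds on $\beta$ and $\gamma_0$, so it applies here. For partial labels, $\Psi(m)=\delta+(1-\delta)\Phi_0(\beta m)$. By (7), $\Phi_0''(0)=s^2-2>0$. So there are $m_0,c_0>0$ such that, for large $d$ and $\beta\ge1-2\eta$,
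$$m^-\le m_0\quad\Longrightarrow\quad m^-\ge\delta/2+(1-2\eta)m^-+c_0(m^-)^2 .$$
Since $2\eta m\le c_0m^2+\eta^2/c_0$, this is impossible when $\delta=\delta_1:=4\eta^2/c_0$. For that fraction of labels, therefore, $m^->m_0$.

**A global estimator.** We guess the labels of such a fraction and validate the guess on held-out edges. Validation of this kind is also used in [DHSS25].

Let $\beta=1-\eta$. Assign each edge independently to $G_2$ with probability $\eta$, and to $G_1$ otherwise. Then $G_1$ has signal-to-noise ratio at least $1-2\eta$. Select each node as a seed with probability $\delta_1$.

For every labeling of the seeds, run $t$ rounds of BP on $G_1$. With high probability this produces at most $2^{2\delta_1n}$ vectors $f\in I^n$. Put $\langle f\rangle=n^{-1}\sum_uf_u\xi_u$. For a sufficiently large fixed $t$, the vector from the true labeling has $\langle f\rangle\ge m_0$ with high probability, by the law of large numbers for local functions.

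Give each vector the score
$$\sum_{uu'\in G_2}f_uf_{u'}-\frac{\eta d}n\sum_{u<u'}f_uf_{u'} .$$
Condition on the labels, the seeds and $G_1$, which has $O(n)$ edges with high probability. The edges of $G_2$ are then independent. The score has mean $\frac12\eta d\theta n\langle f\rangle^2+o(n)$ and variance $O(\eta dn)$. Since $d\theta^2\ge1/2$, Bernstein's inequality bounds the probability of a deviation exceeding $\eta d\theta n\,m_0^2/16$ by $2e^{-c\eta n}$.

Choose $\eta$ so small that $2\delta_1\log2<c\eta$. By a union bound, the vector with the highest score has $|\langle f\rangle|\ge m_0/2$ with high probability.

So far the revealed labels have not been used. For any fixed $\delta>0$ they determine the sign of $\langle f\rangle$ with high probability. The estimator $\pm m_0f/(2a^2)$, with that sign, has average mean squared error at most $1-m_0^2/(4a^2)+o(1)$. The Bayes estimator does at least as well. ∎
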